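\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\C{{\mathbf C}}
\def\P{{\mathbf P}}
\def\A{{\mathbf A}}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cV{\mathcal V}
\def\DB{\underline{\Omega}}
\def\uh{\underline{h}}
\def\Gr{{\rm Gr}}
\def\DR{{\rm DR}}
\def\IC{{\rm IC}}
\def\pH{{}^{\mathfrak p}\!H}

\begin{document}

\title[Deformations of higher Du Bois singularities]{Deformations of higher Du Bois singularities are controlled in degree one}
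\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the relative Du Bois complexes of a flat family commute with restriction to a normal $m$-Du Bois fiber in all degrees $p\le m$ as soon as they do so in degree one. Over a curve, the only obstruction is the second cohomology of the Milnor fibers. No complete intersection or strictness hypothesis is needed.

The obstruction vanishes if the fiber is locally analytically $\Q$-factorial, or if it is terminal and $m\ge2$. In these cases $m$-Du Bois singularities deform and the Hodge--Du Bois numbers with $p\le m$ are constant. For isolated singularities we obtain results even when the obstruction is nonzero.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\to B$ be a flat projective morphism of complex varieties. The Hodge--Du Bois numbers
\[ \uh^{p,q}(X_b)=\dim\mathbb H^q(X_b,\DB^p_{X_b})=\dim\Gr_F^pH^{p+q}(X_b,\C) \]
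are constant near a smooth fiber. Those with $p=0$ are constant near a Du Bois fiber \cite{DJ,KS}, and those with $p\le m$ are constant near an $m$-Du Bois local complete intersection \cite{FL}. We study what happens for general $m$-Du Bois singularities, as defined by Shen, Venkatesh and Vo \cite{SVV}.

\begin{defi}
Put $\Omega^p_{X,h}=\cH^0\DB^p_X$. A variety $X$ is \emph{pre-$m$-Du Bois} if $\DB^p_X\simeq\Omega^p_{X,h}$ for $p\le m$. It is \emph{$m$-Du Bois} if moreover it is normal, these sheaves are reflexive, and ${\rm codim}\,{\rm Sing}\,X\ge2m+1$. (In \cite{SVV}, only seminormality is required.)

For a closed subvariety $D\subseteq X$, we say that \emph{$p$-forms lift from $D$ to $X$} if the restriction map $\Omega^p_{X,h}\to\Omega^p_{D,h}$ is surjective.
\end{defi}

The problem is closely tied to the question of Kov\'acs and Taji \cite{KT} of when relative Du Bois complexes commute with restriction to a fiber. The known answers impose other conditions on the fiber. Ning \cite{Ning} proves base change, deformation invariance and local freeness for \emph{strict} $m$-Du Bois fibers, meaning that $\Omega^p\simeq\DB^p$ for $p\le m$; see \cite{KN} for bases of higher dimension. Dirks \cite{Dirks} constructs relative complexes $\DB^p_{X/B}$ by means of Hodge modules, together with morphisms
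\[ \beta_p\colon Li_b^*\DB^p_{X/B}\to\DB^p_{X_b}. \]
Using forthcoming work with Chen and Olano \cite{CDO}, he proves base change for symbolically $m$-Du Bois fibers. For $m$-Du Bois fibers, however, Ning shows that base change and deformation invariance can fail.

Our first result determines exactly when base change holds. The answer does not depend on $m$. As in \cite{Dirks}, we call $f$ \emph{smooth-factorizable} if $B$ is smooth and connected and $X$ has a closed embedding over $B$ into $B\times Y$ with $Y$ smooth.

\begin{ithm}\label{thm-A}
Let $f\colon X\to B$ be flat and smooth-factorizable, and assume that $X_b$ is $m$-Du Bois for some $m\ge1$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\beta_p$ is a quasi-isomorphism for all $p\le m$;
\item $\beta_1$ is a quasi-isomorphism;
\item $1$-forms lift from $X_b$ to $X$.
\end{enumerate}
If $B$ is a curve, they are also equivalent to:
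\begin{enumerate}[label=(\alph*),start=4]
\item the Milnor fiber $\cF_x$ satisfies $H^2(\cF_x,\Q)=0$ for every $x\in X_b$.
\end{enumerate}
When these conditions hold, then near $X_b$ the variety $X$ is $m$-Du Bois and, for $p\le m$, the complex $\DB^p_{X/B}$ is the reflexive hull of $\Omega^p_{X/B}$ and is flat over $B$.
\end{ithm}

Theorem \ref{thm-general} is a version for normal pre-$m$-Du Bois fibers, where degrees one and two suffice. We next show that standard hypotheses of birational geometry remove the obstruction.

\begin{ithm}\label{thm-B}
Let $f\colon X\to B$ be a flat projective morphism of varieties, and let $X_b$ be $m$-Du Bois for some $m\ge1$. Assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item $X_b$ is locally analytically $\Q$-factorial;
\item $X_b$ is terminal and $m\ge2$;
\item $\Omega^1_{X_b}\to\Omega^1_{X_b,h}$ is surjective or, more generally, $1$-forms lift from $X_b$ to $X$.
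\end{enumerate}
Then for all $b'$ in a neighborhood of $b$, the fiber $X_{b'}$ is $m$-Du Bois and
\[ \uh^{p,q}(X_{b'})=\uh^{p,q}(X_b)\quad\text{for all }p\le m\text{ and all }q. \]
\end{ithm}

Neither hypothesis in (ii) can be dropped; see Section \ref{sec-examples}. Case (iii) shows that an $m$-Du Bois fiber only needs to be strict in degree one. For the smaller class of $m$-rational singularities, inversion of adjunction is due to Kawakami and Witaszek \cite{KW}.

When the singularities are isolated, we can say exactly what the obstruction does.

\begin{ithm}\label{thm-C}
Let $f\colon X\to B$ be flat and projective over a smooth curve, and let $m\ge1$. Assume that $X_b$ is normal of pure dimension $n$, with isolated pre-$m$-Du Bois singularities. Then $X_{b'}$ is pre-$m$-Du Bois for all $b'$ near $b$.

Assume moreover that $n\ge4$, or that $n=3$ and $m=1$. Then for $b'\ne b$ near $b$ we have $\uh^{p,q}(X_{b'})=\uh^{p,q}(X_b)$ whenever $p\le m$ and $(p,q)\ne(1,1),(1,2)$, and
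\[ (\uh^{1,1}-\uh^{1,2})(X_{b'})=(\uh^{1,1}-\uh^{1,2})(X_b)+\sum_{x\in X_b}b_2(\cF_x). \]
\end{ithm}

The proofs study the first nonzero Hodge piece $\Gr^p_F\widetilde H^k(\cF_x)$ of the vanishing cohomology. If $p\le m$, then Nakayama's lemma, applied to the logarithmic Du Bois complexes of the total space, gives $k\le p+1$. On the other hand, weights give $2p\le k+1$. Together these force $p\le2$.

The first step uses the principle that topological classes generate a Hodge piece, which goes back to \cite{DJ} and also underlies \cite{KS}. For complete intersections, the relation between higher Du Bois singularities and the Hodge filtration on vanishing cycles appears in \cite{FL,KL,Park}. We do not use the results of \cite{CDO}.

\medskip
\noindent{\bf Conventions.} Varieties are reduced, separated and of finite type over $\C$. Singular cohomology has rational coefficients unless otherwise indicated. We use right $\cD$-modules, with the $V$-filtration indexed as in \cite{Dirks}: nearby cycles come from $\Gr_V^\alpha$ for $0<\alpha\le1$, and vanishing cycles from $0\le\alpha<1$.

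For $M\in D^b({\rm MHM}(X))$, we write $\mathbf DM$ for the dual, $\pH^\ell M$ for the cohomology modules, and $H^k(M_x)$ for the stalk cohomology, with its mixed Hodge structure. The \emph{constituents} of $M$ are the simple subquotients of the modules $\pH^\ell M$.

\section{Hodge modules and vanishing cycles}

This section collects the facts that we need from \cite{Sai88,Sai90} and \cite{Dirks}, and proves a bound on the weights of vanishing cycles.

\subsection{Coniveau}
Let $X$ be embedded in a smooth variety. For $M\in D^b({\rm MHM}(X))$, put
\[ \DB^p(M)=\Gr^F_{-p}\DR(M)[p]. \]
Then $\DB^p(\Q^H_X)=\DB^p_X$ by \cite{Sai00}, and $\DB^p(M(-1)[-1])=\DB^{p-1}(M)$. If $M$ is supported at a point $x$, then $\cH^q\DB^p(M)=\Gr^p_FH^{p+q}(M_x)$.

We say that $M$ has \emph{coniveau $\ge p$} if it satisfies the conditions of the next lemma. Similar criteria are used in \cite{PP,DOR}.

\begin{lem}\label{lem-coniveau}
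The following are equivalent:
\begin{enumerate}
\item $\DB^a(M)=0$ for all $a<p$;
\item $F_{p-1}\pH^\ell\mathbf DM=0$ for all $\ell$;
\item every constituent $\IC_S(\cV)$ of $M$ satisfies $F^p\cV=\cV$;
\item $\Gr^a_FH^k(M_x)=0$ for all $a<p$, all $k$ and all $x$.
\end{enumerate}
\end{lem}

\begin{proof}
The Grothendieck dual of $\Gr^F_{-a}\DR(M)$ is $\Gr^F_a\DR(\mathbf DM)$. If $F_{a-1}$ vanishes on every $\pH^\ell\mathbf DM$, then by strictness the cohomology sheaves of this complex are the $F_a\pH^\ell\mathbf DM$. Hence (1) and (2) are equivalent.

By strictness again, (2) can be checked on constituents. A simple module has no nonzero sections supported on a proper closed subset of its support. So for $\IC_S(\cV)$ we can check (2) generically on $S$, where (1) says that $F^p\cV=\cV$. This gives the equivalence with (3).

The functor $i_x^!$ is computed by iterating the construction $[\Gr^0_V\xrightarrow{t}\Gr^1_V]$, with the induced Hodge filtrations. Thus (2) implies (4).

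For the converse, suppose that (3) holds for $p$ but not for $p+1$. Let $\Sigma$ be the union of the supports of the constituents for which it fails for $p+1$. The other constituents do not contribute to $\Gr^p_F$ of any stalk. At a general point $x$ of a component $S$ of $\Sigma$, the remaining ones are shifted variations of Hodge structure on $S$. Hence
\begin{equation}\label{eq-stalk}
\dim\Gr^p_F\Gr^W_wH^{\ell-\dim S}(M_x)=\sum\dim\Gr^p_F\Gr^W_w\cV_x,
\end{equation}
where the sum runs over the constituents $\IC_S(\cV)$ of $\pH^\ell M$ with support $S$. This is nonzero for some $\ell$ and $w$, so (4) fails for $p+1$.
\end{proof}

\subsection{Vanishing cycles}\label{subsec-setup}
Most of our arguments take place in the following setting. Let $X$ be a normal irreducible quasi-projective variety of dimension $n+1$. Let $t\colon X\to\A^1$ be a nonconstant function whose scheme-theoretic zero locus $D$ is normal, and put $c={\rm codim}_D\,{\rm Sing}\,D$. A flat family over a smooth curve has this form near any point of a normal fiber.

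Let $\psi,\phi\in D^b({\rm MHM}(D))$ be the nearby and vanishing cycles of $\Q^H_X$, including all eigenvalues of the monodromy. We normalize them so that there is an exact triangle
\[ \Q^H_D\to\psi\to\phi\xrightarrow{+1},\qquad H^k(\psi_x)=H^k(\cF_x),\quad H^k(\phi_x)=\widetilde H^k(\cF_x). \]
A base change $t=s^e$ does not change $D$ or these mixed Hodge structures. For suitable $e$, it makes the monodromy unipotent. We write $N$ for the logarithm of the unipotent part of the monodromy.

The following fact is known (see \cite{PP}), and we include a proof for convenience.

\begin{lem}\label{lem-constant}
Let $X$ be irreducible. Every constituent of $\pH^\ell\Q^H_X$ other than $\IC_X$ has weight $<\ell$.
\end{lem}

\begin{proof}
The complex $\Q^H_X$ has weights $\le0$, so a constituent $\IC_S(\cV)$ of weight $\ge\ell$ has weight $\ell$ and is a quotient of $\pH^\ell\Q^H_X$. Let $s=\dim S$ and let $x\in S$ be general. In the spectral sequence
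\[ E_2^{a,b}=H^a((\pH^b\Q^H_X)_x)\Longrightarrow H^{a+b}(\{x\}), \]
the term $E_2^{a,b}$ has weights $\le a+b$ and vanishes for $a>-s$. The quotient $\cV_x$ of $E_2^{-s,\ell}$ has weight $\ell-s$, and therefore survives. So $\ell=s$, and $H^0(\{x\})$ comes from the perverse truncation $\tau_{\le s}\Q_X$.

The map $\Q_X\to\IC_X[-\dim X]$ is nonzero on $H^0(\{x\})$, and it vanishes on this truncation if $s<\dim X$. Hence $S=X$.
\end{proof}

Put $w_\ell=\ell$ for $\ell\ne n$, and $w_n=n+1$.

\begin{lem}\label{lem-weight}
Suppose that $\pH^\ell\phi$ has coniveau $\ge p$, and let $Q$ be a constituent of it whose support has dimension $s$. Then $s+2p\le w_\ell$. If $2p=w_\ell$, then $Q$ has weight $2p$.

In particular, if $\phi$ has coniveau $\ge p$, then $\widetilde H^k(\cF_x)=0$ for all $k\le2p-2$ and all $x$.
\end{lem}

\begin{proof}
We have $\pH^\ell\phi=\phi_t(\pH^{\ell+1}\Q^H_X)$, where $\phi_t$ is Saito's exact functor. So $Q$ is a constituent of $\phi_tP$ for a simple module $P$, whose weight $w$ is at most $w_\ell$ by Lemma \ref{lem-constant}. The weight filtration of $\phi_tP$ is the monodromy filtration of $N$, centered at $w$ on the unipotent part and at $w-1$ on the rest.

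If $Q$ has weight $>w_\ell$, a power of $N$ therefore identifies a Tate twist of $Q$ with a constituent of weight $<w_\ell$. On the other hand, by Hodge symmetry, every constituent with the same support as $Q$ has weight $\ge s+2p$. This proves the first two claims.

For the last one, note that $Q[-\ell]$ has stalk cohomology only in degrees $\ge\ell-s\ge2p-1$.
\end{proof}

\subsection{Relative Du Bois complexes}
Let $f\colon X\to B$ be flat and smooth-factorizable, with reduced fibers. The complex $\DB^p_{X/B}[-p]$ is the Grothendieck dual of $\Gr^F_p\DR_{B\times Y/B}(\mathbf D\Q^H_X)$. Choose coordinates $t_1,\dots,t_r$ at $b\in B$ and put $X^a=V(t_1,\dots,t_a)\subseteq X$, so that $X^0=X$ and $X^r=X_b$. We use three results of Dirks.

\begin{enumerate}[label=(D\arabic*)]
\item The complex $\DB^p_{X/B}$ vanishes for $p<0$ and equals $\Omega^p_{X/B}$ where $f$ is smooth. The complex $\DB^p_X$ has a finite filtration with graded pieces $\DB^{p-k}_{X/B}\otimes f^*\Omega^k_B$, the piece with $k=0$ being a quotient \cite[\S\S2--3]{Dirks}.
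\item For general $b\in B$, all $\beta_p$ are quasi-isomorphisms \cite[\S4.5]{Dirks}.
\item Suppose that, for every $a$, the cohomology modules of $\mathbf D\Q^H_{X^{a-1}}$ satisfy $F_m\subseteq V^1_{t_a}$ near $X_b$. Then $\beta_p$ is a quasi-isomorphism for $p\le m$ \cite[Lem.~4.2, Prop.~4.4]{Dirks}.
\end{enumerate}

We also need two compatibilities, which follow from the construction. First, $\beta_p$ is dual to a map induced by the counit $i_{b*}i_b^!\to{\rm id}$. So the composite $\DB^p_X\to\DB^p_{X/B}\to\DB^p_{X_b}$ is the restriction map. Second, for $B=\A^1$, the composite
\[ dt\wedge\colon\DB^{p-1}_X\to\DB^{p-1}_{X/B}\to\DB^p_X \]
is defined functorially for any complex of Hodge modules in place of $\Q^H_X$. So it commutes with restriction to closed subvarieties.

\begin{lem}\label{lem-criterion}
If the vanishing cycles of $t_a$ on $X^{a-1}$ have coniveau $>m$ near $X_b$ for every $a$, then $\beta_p$ is a quasi-isomorphism for $p\le m$.
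\end{lem}

\begin{proof}
Let $\cM$ be a cohomology module of $\mathbf D\Q^H_{X^{a-1}}$. Vanishing cycles are compatible with duality \cite[\S2]{Sai90}, so Lemma \ref{lem-coniveau}(2) says that $F_m\Gr^\alpha_V\cM=0$ for $0\le\alpha<1$. For $\alpha<0$, the map $\partial_t\colon F_{k-1}\Gr_V^{\alpha+1}\cM\to F_k\Gr_V^\alpha\cM$ is bijective. Hence $F_m\Gr^\alpha_V\cM=0$ for all $\alpha<1$, and (D3) applies.
\end{proof}

The next lemma is the analogue of a result of Ning \cite{Ning} for his relative complexes.

\begin{lem}\label{lem-nakayama}
Suppose that $X_b$ is normal and pre-$m$-Du Bois, and that $\beta_p$ is a quasi-isomorphism for $p\le m$. Then, near $X_b$ and for $p\le m$, the complexes $\DB^p_X$ and $\DB^p_{X/B}$ are sheaves, the latter is flat over $B$, and $p$-forms lift from $X_b$ to $X$.

If $X_b$ is $m$-Du Bois, then these sheaves are reflexive and $X$ is $m$-Du Bois near $X_b$.
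\end{lem}

\begin{proof}
Let $K$ be a bounded coherent complex such that the cone of $t\colon K\to K$ is a sheaf. By Nakayama's lemma, $K$ is a sheaf without $t$-torsion near $V(t)$. Applying this $r$ times, we see that $K^p=\DB^p_{X/B}$ is a sheaf on which $t_1,\dots,t_r$ is a regular sequence. It is therefore flat over $B$ near $X_b$. By (D1), $\DB^p_X$ is a sheaf which surjects onto $K^p$, and hence onto $\Omega^p_{X_b,h}$.

Now let $X_b$ be $m$-Du Bois, and let $Z$ be the locus where $f$ is not smooth. Near $X_b$, the variety $X$ is normal and $Z$ has codimension $\ge2m+1$. The sheaf $K^p$ has depth $\ge r+2$ along $Z\cap X_b$. So it has depth $\ge2$ along $Z$ at the points of $X_b$, and hence nearby. By (D1), the same holds for $\DB^p_X$. Both sheaves are locally free outside $Z$, so they are reflexive.
\end{proof}

\section{Vanishing cycles along a pre-$m$-Du Bois divisor}

We work in the setting of Section \ref{subsec-setup}. Until Section \ref{subsec-first}, we assume that the monodromy is unipotent.

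\subsection{Logarithmic Du Bois complexes}
Let $j\colon X\setminus D\to X$ be the inclusion, and put
\[ J=j_*\Q^H_{X\setminus D},\qquad L^p=\DB^p(J). \]
Thus $H^k(J_x)=H^k(\Delta_x\setminus D)$, where $\Delta_x\subseteq X$ is a small Milnor neighborhood of $x$.

\begin{lem}\label{lem-mult}
There is an isomorphism $L^p\simeq\DB^p(j_!\Q^H_{X\setminus D})$ whose composite with the natural map to $L^p$ is multiplication by $t$. Consequently $J$ has coniveau $\ge0$, and there is an exact triangle
\[ L^p\xrightarrow{t}L^p\to\DB^p(J|_D)\xrightarrow{+1}. \]
\end{lem}

\begin{proof}
Embed $X$ in $Y\times\A^1$ by the graph of $t$, with $Y$ smooth. Represent $\Q^H_{X\setminus D}$ by a complex of mixed Hodge modules, and apply $j_!$ and $j_*$ term by term. This gives filtered complexes $\cM_!\to\cM_*$. For either of them, consider the filtered subcomplex
\[ C^a(\cM)=\DR_{Y\times\A^1/\A^1}\big[V^{a+1}\cM\xrightarrow{\partial_t}V^a\cM\big]\subseteq\DR(\cM). \]

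We examine the map $\partial_t\colon F_{k-1}\Gr_V^{\alpha+1}\cM\to F_k\Gr_V^\alpha\cM$. It is bijective for $\alpha<0$, so $C^0(\cM)\to\DR(\cM)$ is a filtered quasi-isomorphism. For $\cM_!$, it is also bijective at $\alpha=0$. For $0<\alpha<1$, its source and target are acyclic, by unipotence and strictness. Hence $C^1(\cM_!)\to\DR(\cM_!)$ is a filtered quasi-isomorphism. Moreover $C^1(\cM_!)=C^1(\cM_*)$, since $\cM_!$ and $\cM_*$ have the same $(V^{>0},F)$.

Finally, $t\colon(V^a\cM_*,F)\to(V^{a+1}\cM_*,F)$ is an isomorphism for all $a\ge0$, and $t$ commutes with $\partial_t$ after passing to $\Gr^F$. So $t$ gives an isomorphism $\Gr^FC^0(\cM_*)\to\Gr^FC^1(\cM_*)$, as required.

The consequences follow from Lemma \ref{lem-coniveau}(4) for $j_!\Q^H_{X\setminus D}$, and from the triangle $j_!\Q^H_{X\setminus D}\to J\to J|_D$.
\end{proof}

Pulling back the generators of $H^0(\C^*)=\Q$ and $H^1(\C^*)=\Q(-1)$ along $t$ gives a morphism
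\[ T=\Q^H_X\oplus\Q^H_X(-1)[-1]\longrightarrow J. \]
Let $\Phi$ be the cone of $T|_D\to J|_D$. Then $H^\bullet(\Phi_x)$ is the quotient of $H^\bullet(\Delta_x\setminus D)$ by these two classes.

As $X$ is normal, $\Delta_x\setminus D$ is connected. A unipotent permutation is trivial, so $\cF_x$ is connected as well. The Wang sequence thus gives exact sequences of mixed Hodge structures
\begin{equation}\label{eq-wang}
0\to{\rm coker}\big(N|\widetilde H^{k-1}(\cF_x)\big)\to H^k(\Phi_x)\to\ker\big(N|\widetilde H^k(\cF_x)\big)\to0,
\end{equation}
where $N$ is regarded as a map $H\to H(-1)$.

The map $N$ vanishes on the first nonzero piece $\Gr^p_FH$. It follows that $\phi$ and $\Phi$ have the same coniveau at every point, which is $\ge0$. In that degree $p$ we have $\Gr^p_FH^k(\Phi_x)=\Gr^p_F\widetilde H^k(\cF_x)$.

\subsection{The key vanishing}

\begin{prop}\label{prop-key}
Suppose that $D$ is pre-$m$-Du Bois and that $\phi$ has coniveau $>m$ away from a point $x\in D$. Then the following hold.
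\begin{enumerate}
\item The variety $X\setminus D$ is pre-$m$-Du Bois near $x$.
\item We have $\Gr^p_FH^k(\Phi_x)=\Gr^p_F\widetilde H^k(\cF_x)=0$ for $p\le m$ and $k\ge p+2$.
\item Suppose also that $\phi$ has coniveau $\ge m$, that $\Gr^m_F\widetilde H^m(\cF_x)=0$, and that forms of degrees $m-1$ and $m$ lift from $D$ to $X$. Then $\Gr^m_F\widetilde H^{m+1}(\cF_x)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p\le m$. By Lemma \ref{lem-coniveau}(4), the cone of $\Phi\to\Phi_x$ has coniveau $>m$, so $\cH^q\DB^p(\Phi)=\Gr^p_FH^{p+q}(\Phi_x)$. The complex $\DB^p(T|_D)=\DB^p_D\oplus\DB^{p-1}_D$ is a sheaf. Hence Lemma \ref{lem-mult} gives, for $q\ge1$, exact sequences
\begin{equation}\label{eq-key}
\cH^qL^p\xrightarrow{t}\cH^qL^p\xrightarrow{\rho}\Gr^p_FH^{p+q}(\Phi_x)\to\cH^{q+1}L^p\xrightarrow{t}\cH^{q+1}L^p,
\end{equation}
in which $\rho$ is induced by $J\to\Phi_x$. We prove by induction on $p\le m$ that, near $x$,
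\begin{equation}\label{eq-claim}
\cH^qL^p=0\text{ for }q\ge2,\quad\text{and}\quad\cH^1L^p\text{ is supported on }D.
\end{equation}
We will also show that $\rho$ is surjective for all $q\ge1$.

For $p<0$ we have $L^p=0$. For the inductive step we may pass to the analytic topology. Let $K=\DR(J)^{\rm an}\simeq Rj_*\C$, with the decreasing filtration $F^p=F_{-p}$. The quotient $K/F^pK$ is an iterated extension of the complexes $L^a[-a]$ with $0\le a<p$. By induction, its cohomology sheaves lie in degrees $\le p$, and in degrees $\le p-1$ outside $D$.

Let $q\ge1$ and $k=p+q$. From the exact sequence
\[ \cH^{k-1}(K/F^pK)\to\cH^k(F^pK)\to R^kj_*\C\to\cH^k(K/F^pK)=0 \]
we see that $\cH^k(F^pK)$ is supported on $D$ and surjects onto $R^kj_*\C$. The morphism $J\to\Phi_x$ induces a filtered morphism of de Rham complexes, and it is surjective on stalk cohomology at $x$. Therefore the composite
\[ \cH^k(F^pK)_x\to(\cH^qL^p)_x\xrightarrow{\rho}\Gr^p_FH^k(\Phi_x) \]
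is surjective.

The image of the first arrow consists of germs supported on $D$. So it lies in the submodule $\Gamma\subseteq(\cH^qL^p)_x$ of elements killed by a power of $t$. By \eqref{eq-key}, we get $(\cH^qL^p)_x=\Gamma+t(\cH^qL^p)_x$, and Nakayama's lemma gives $(\cH^qL^p)_x=\Gamma$. The surjectivity of $\rho$ also shows that $t$ is injective on $(\cH^{q+1}L^p)_x$. Both statements hold for every $q\ge1$, and \eqref{eq-claim} follows.

Part (1) follows from \eqref{eq-claim}, and so does the statement about $\Phi_x$ in (2). For the Milnor fiber, fix $k$, and apply \eqref{eq-wang} to the first nonzero Hodge piece of $\widetilde H^k(\cF_x)$.

Under the hypotheses of (3), sequence \eqref{eq-wang} gives $\cH^0\DB^m(\Phi)=\Gr^m_FH^m(\Phi_x)=0$. So both maps in
\[ \cH^0\DB^m(T)\to\cH^0\DB^m(T|_D)\to\cH^0\DB^m(J|_D) \]
are surjective. Their composite factors through $\cH^0L^m$. By Lemma \ref{lem-mult}, $t$ is then injective on $\cH^1L^m$, which therefore vanishes near $x$ by \eqref{eq-claim}. Since $\rho$ is surjective, we conclude that $\Gr^m_F\widetilde H^{m+1}(\cF_x)=\Gr^m_FH^{m+1}(\Phi_x)=0$.
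\end{proof}

\subsection{The first obstruction}\label{subsec-first}
We now drop the assumptions on the monodromy and on the support.

\begin{rmk}[Reduction to a point]\label{rmk-reduction}
Let $D$ be pre-$m$-Du Bois, and let $\phi$ have coniveau exactly $p$. Make the monodromy unipotent by a base change. Let $\Sigma\subseteq{\rm Sing}\,D$ be the closed set attached to $\phi$ in the proof of Lemma \ref{lem-coniveau}, and cut $X$ by $\dim\Sigma$ general hyperplanes.

By transversality, the monodromy stays unipotent and the formation of $J$ commutes with this restriction. Indeed, the latter can be checked on the underlying constructible complexes. The same then holds for $\Phi$. By \eqref{eq-wang}, after shrinking, the new $\phi$ has coniveau exactly $p$, and has coniveau $>p$ away from a single point $x$. The number $c$ does not decrease, and the new $n$ satisfies $n\ge c\ge2$.

A general hyperplane section $D'$ of $D$ is normal and pre-$m$-Du Bois, and there are exact triangles
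\[ \DB^{k-1}_{D'}(-D')\to\DB^k_D\otimes^L\cO_{D'}\to\DB^k_{D'}\xrightarrow{+1} \]
by \cite[\S3]{SVV}. So $k$-forms lift from $D'$ to $D$ for $k\le m$. Forms on $X$ also pull back to the base change. Hence, if $k$-forms lift from $D$ to $X$ for some $k\le m$, they still do after the reduction.
\end{rmk}

\begin{thm}\label{thm-first}
Let $D$ be normal and pre-$m$-Du Bois, and suppose that $\phi$ has coniveau exactly $p\le m$. Then either $p=1$, or $p=2$ and $c\le3$. Moreover, $\Gr^p_FH^{p+1}(\cF_x)\ne0$ for some $x$, and forms of degrees $p-1$ and $p$ do not both lift from $D$ to $X$.
\end{thm}

\begin{proof}
Apply Remark \ref{rmk-reduction}, and let $k$ be any degree with $\Gr^p_F\widetilde H^k(\cF_x)\ne0$. Proposition \ref{prop-key}(2), with $p$ in place of $m$, gives $k\le p+1$. By \eqref{eq-stalk} we have $\pH^k\phi\ne0$, so Lemma \ref{lem-weight} gives $2p\le w_k\le k+1$.

Suppose that $k\le p$. Since $\cF_x$ is connected, $k\ge1$. The inequalities then force $k=p=1$ and $w_1=2$, which contradicts $n\ge2$. So $k=p+1$ is the only possible degree. The inequality $2p\le w_{p+1}$ now says that $p\le1$, or that $p=2$ and $n=3$.

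By Proposition \ref{prop-key}(3), forms of degrees $p-1$ and $p$ do not both lift. This also excludes $p=0$, because $\Omega^0_{D,h}=\cO_D$.
\end{proof}

\section{Restriction to fibers}

We first prove the general form of the base-change criterion, and then deduce Theorems \ref{thm-A} and \ref{thm-C}.

\subsection{The base-change criterion}

\begin{thm}\label{thm-general}
Let $f\colon X\to B$ be flat and smooth-factorizable, with $X_b$ normal and pre-$m$-Du Bois. Put $e=\min(m,1)$ if ${\rm codim}\,{\rm Sing}\,X_b\ge4$, and $e=\min(m,2)$ otherwise. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\beta_p$ is a quasi-isomorphism for all $p\le m$;
\item $\beta_p$ is a quasi-isomorphism for all $p\le e$;
\item $p$-forms lift from $X_b$ to $X$ for all $p\le e$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Lemma \ref{lem-nakayama}. Assume (c). We work near $X_b$, where each $X^a$ is normal and the codimension of its singular locus is at least that of $X_b$.

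We show by descending induction on $a$ that $X^a$ is pre-$m$-Du Bois and that forms of degree $\le e$ lift from $X^a$ to $X$. This holds for $a=r$. If it holds for $a$, then these forms lift to $X^{a-1}$. By Theorem \ref{thm-first}, the vanishing cycles of $t_a$ on $X^{a-1}$ have coniveau $>m$.

Now apply Lemmas \ref{lem-criterion} and \ref{lem-nakayama} to $t_a\colon X^{a-1}\to\A^1$. They show that $X^{a-1}$ is pre-$m$-Du Bois. Together with (D1), they also give exact sequences
\[ \Omega^{p-1}_{X^{a-1},h}\xrightarrow{dt_a\wedge}\Omega^p_{X^{a-1},h}\to K^p\to0,\qquad K^p/t_aK^p=\Omega^p_{X^a,h}, \]
for $p\le m$. For $p\le e$, the map $\Omega^p_{X,h}\to K^p$ is surjective by Nakayama's lemma. As $dt_a\wedge$ commutes with restriction, induction on $p$ shows that $p$-forms lift from $X^{a-1}$ to $X$.

This completes the induction on $a$. Along the way we have verified the hypothesis of Lemma \ref{lem-criterion} for $f$, which gives (a).
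\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
If $m\ge2$, the singular locus of $X_b$ has codimension $\ge5$. So $e=1$ in all cases. The map $\beta_0$ is always a quasi-isomorphism, by the case $m=0$ of Theorem \ref{thm-general}. Hence (a), (b) and (c) are equivalent, and the last assertion is Lemma \ref{lem-nakayama}.

Let $B$ be a curve. By Theorem \ref{thm-first}, each of (c) and (d) implies that $\phi$ has coniveau $>m$. This in turn implies (a) by Lemma \ref{lem-criterion}, and (d) by Lemma \ref{lem-weight}.
\end{proof}

An $m$-Du Bois local complete intersection is $(m-1)$-rational \cite{CDM}. We obtain the following extension, where higher rational singularities are understood as in \cite{SVV}.

\begin{cor}
Suppose that $B$ is a curve and that the conditions of Theorem \ref{thm-A} hold. Then $\widetilde H^k(\cF_x)=0$ for all $k\le2m$ and all $x\in X_b$. If moreover $f$ is smooth away from $X_b$, then $X_b$ is $(m-1)$-rational.
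\end{cor}

\begin{proof}
We have just seen that $\phi$ has coniveau $>m$, so Lemma \ref{lem-weight} gives the first claim.

For the second, $\psi[n]$ is a mixed Hodge module whose weight filtration is the monodromy filtration centered at $n$. So $W_{n-1}$ lies in the image of $N\colon\psi(1)[n]\to\psi[n]$. This map factors through $\phi(1)[n]$, and hence $W_{n-1}$ has coniveau $\ge m$.

Let $D=X_b$. A constituent of $\Q^H_D$ other than $\IC_D$ has weight $<n$ by Lemma \ref{lem-constant}, and it occurs in $\phi$ or in $\psi$. So it has coniveau $\ge m$. Thus $\DB^p_D\simeq\DB^p(\IC_D[-n])$ for $p<m$. For a normal pre-$(m-1)$-Du Bois variety, this is equivalent to pre-$(m-1)$-rationality \cite{PP,DOR}. The required codimension bound holds because $c\ge2m+1$.
\end{proof}

\subsection{Isolated singularities}
Let $f$ be projective over a smooth curve. Since nearby cycles commute with projective direct images, $\mathbb H^k(X_b,\psi)$ is the limit of the variation of mixed Hodge structure $H^k(X_{b'})$. In particular,
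\begin{equation}\label{eq-limit}
\dim\Gr^p_F\mathbb H^{p+q}(X_b,\psi)=\uh^{p,q}(X_{b'})\quad\text{for }b'\ne b\text{ near }b.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-C}]
We may assume that the monodromy is unipotent. The complex $\phi$ is supported at the singular points of $X_b$, so Proposition \ref{prop-key} applies at each of them. After shrinking $B$, it shows that $X\setminus X_b$ is pre-$m$-Du Bois. By (D1) and induction on $p\le m$, we get $\cH^q\DB^p_{X/B}=0$ on $X\setminus X_b$ for $q>0$. The first claim follows from (D2).

Suppose that $\widetilde H^k(\cF_x)=(\pH^k\phi)_x$ has coniveau exactly $p\le m$. Then $p\ge1$ by Theorem \ref{thm-first}, $k\le p+1$ by Proposition \ref{prop-key}, and $2p\le w_k$ by Lemma \ref{lem-weight}. If $k=n$, these give $p\le2$ and $n\le p+1$, which our assumptions exclude. Hence $p=1$ and $k=2$, and $H^2(\cF_x)$ is of type $(1,1)$ by Lemma \ref{lem-weight}.

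The formulas now follow from \eqref{eq-limit}, by applying $\Gr^p_F$ to the exact sequence
\[ \cdots\to H^k(X_b)\to\mathbb H^k(X_b,\psi)\to\bigoplus_x\widetilde H^k(\cF_x)\to H^{k+1}(X_b)\to\cdots.\qedhere \]
\end{proof}

\section{Vanishing of the obstruction}

We return to the setting of Section \ref{subsec-setup}, and relate $H^2(\cF_x)$ to local class groups. In the next two propositions, sheaves are taken in the analytic topology. Let $u\colon U\to X$ and $u_0\colon U_0\to D$ be the inclusions of the smooth loci of $t$ and of $D$. Near $D$, the set $Z=X\setminus U$ has codimension $\ge c$.

We use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item We have $u_*\cO=\cO_X$ and $R^ku_*\cO=0$ for $1\le k\le d-2$ if and only if $\cO_X$ has depth $\ge d$ along $Z$ \cite{ST}. The exponential sequence gives an injection $R^1u_*\Z\hookrightarrow R^1u_*\cO$. The same holds on $D$.
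\item If $c\ge3$, line bundles extend coherently across $Z$ \cite{Siu}. So the stalks of $R^1u_*\cO^*$ are the local analytic class groups. The same holds on $D$.
\item Let $G$ be either the nearby cycle complex of $Ru_*\Q$ or its restriction to $D$. Then $H^k(G_x)\to H^k(\Delta_x\cap U_0)$ is injective for $k\le c-1$ and bijective for $k\le c-2$.
\end{enumerate}
To see (F3), note that $G$ lies in perverse degrees $\ge n$ and equals $\Q$ on $U_0$. Its local cohomology along ${\rm Sing}\,D$ also lies in perverse degrees $\ge n$, and hence in ordinary degrees $\ge c$.

\subsection{$\Q$-factorial fibers}

\begin{prop}\label{prop-factorial}
If $D$ is Du Bois and locally analytically $\Q$-factorial, and $c\ge3$, then $H^2(\cF_x)=0$ for all $x\in D$.
\end{prop}

\begin{proof}
Consider the stalk at $x$ of the exact sequence
\[ R^1u_{0*}\Z\to R^1u_{0*}\cO\to R^1u_{0*}\cO^*\to R^2u_{0*}\Z\to R^2u_{0*}\cO. \]
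The middle term is torsion by (F2). So $R^2u_{0*}\Q\to R^2u_{0*}\cO$ is injective. Also, the stalk of $R^1u_{0*}\cO$ is a complex vector space which is torsion modulo a finitely generated subgroup, so it is zero. This observation goes back to Storch \cite{Sto}.

By (F1), $\cO_D$ has depth $\ge3$ along $Z\cap D$. Hence $\cO_X$ has depth $\ge3$ along $Z$ near $D$, and $R^1u_*\Q=0$. The cone of $\Q_X\to Ru_*\Q$ thus lies in degrees $\ge2$, and so do its nearby cycles. Together with (F3), this gives injections
\[ H^2(\cF_x)\hookrightarrow(R^2u_{0*}\Q)_x\hookrightarrow(R^2u_{0*}\cO)_x. \]

On the other hand, $\phi$ has coniveau $\ge1$ by Theorem \ref{thm-first}. So the Hodge filtration gives a morphism $\psi_\C\to\DB^0(\psi)\simeq\cO_D$ which extends $\C\to\cO$ on $U_0$. The composite above therefore factors through the second cohomology sheaf of the complex $\cO_D$, which is zero.
\end{proof}

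\subsection{Terminal fibers}

\begin{prop}\label{prop-terminal}
If $D$ is terminal and pre-$2$-Du Bois, and $c\ge4$, then $H^2(\cF_x)=0$ for all $x\in D$.
\end{prop}

\begin{proof}
Suppose not. Then $\phi$ has coniveau exactly $1$, by Theorem \ref{thm-first} and Lemma \ref{lem-weight}. Apply Remark \ref{rmk-reduction}, which preserves the hypotheses. Theorem \ref{thm-first}, applied to $X\setminus\{x\}$, shows that $\phi$ has coniveau $>2$ away from $x$. By \cite{Kaw}, $X$ has canonical singularities near $D$. In particular it is Cohen--Macaulay and $\Q$-Gorenstein. We will find a divisor class of square zero, and show that this is impossible.

\smallskip
\emph{Step 1: a class of square zero.} By Theorem \ref{thm-first} and \eqref{eq-stalk}, $\pH^2\phi$ has a constituent of coniveau $1$ at $x$. It has weight $2$ by Lemma \ref{lem-weight}. So \eqref{eq-stalk} and \eqref{eq-wang} give a nonzero class $\xi\in W_2H^2(\Delta_x\setminus D)$.

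Proposition \ref{prop-key}(2), with $m=2$, shows that $H^4(\Delta_x\setminus D)$ has coniveau $\ge3$. Its weights are therefore $\ge6$. Since $\xi^2\in W_4$, we get $\xi^2=0$. Note also that $H^2(\Delta_y\setminus D)=0$ for $y\in D\setminus\{x\}$, by Lemma \ref{lem-weight} and \eqref{eq-wang}.

\smallskip
\emph{Step 2: the class comes from a divisor.} By (F1), we have $R^1u_*\Z=0$, $R^1u_{0*}\Z=0$ and $R^1u_*\cO^*\cong R^2u_*\Z$. Let $y\in D$. By (F3), classes of degree $\le2$ on $\Delta_y\cap U_0$ extend to $\Delta_y\cap U$. As $U_0$ is a principal divisor, their Gysin images vanish. Hence
\[ H^k(\Delta_y\cap U)\to H^k(\Delta_y\cap U\setminus D) \]
is injective for $k=4$ and bijective for $k=2$.

The restriction of $\xi$ to $\Delta_x\cap U\setminus D$ is nonzero, since $R^1u_*\Q=0$. So a multiple of it extends to $c_1(\cL)$ for a line bundle $\cL$ on $\Delta_x\cap U$, and
\[ c_1(\cL)\ne0,\qquad c_1(\cL)^2=0\quad\text{in }H^\bullet(\Delta_x\cap U). \]
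The germ of $c_1(\cL)$ in $(R^2u_*\Q)_y$ vanishes for all $y\ne x$. For $y\in D$ this follows from Step 1, and for $y\notin D$ it holds because $\xi$ is defined near $y$.

After taking a power, $\cL$ thus extends to a reflexive sheaf which is invertible away from $x$. Such a sheaf is algebraic on an \'etale neighborhood of $x$ \cite[Thm.~3]{Elk}. We may therefore assume that $\cL=\cO_X(A)$, where $A$ is a Weil divisor that is Cartier away from $x$ and is not $\Q$-Cartier at $x$.

\smallskip
\emph{Step 3: a small modification.} By \cite{BCHM}, there are small projective modifications $X_\pm\to X$, isomorphic over $X\setminus\{x\}$, on which the strict transforms of $\pm A$ are relatively ample. Let $E_\pm$ be the fibers over $x$, and let $A_\pm$ be the strict transforms of $A$.

We argue as in \cite[Lem.~5-1-17]{KMM}. On the normalized graph of $X_+\dashrightarrow X_-$, the pullbacks of $A_+$ and $A_-$ are different, since the first has positive degree on some contracted curve and the second has none. So the graph contains a divisor over $x$. This divisor maps finitely to $E_+\times E_-$, so $\dim E_++\dim E_-\ge n\ge4$. Changing the sign of $A$ if necessary, we may assume that $\dim E_+\ge2$.

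Let $D_+\subseteq X_+$ be the pullback of $D$. The pair $(X,D)$ is plt by inversion of adjunction, and hence so is $(X_+,D_+)$. So $D_+$ is normal and $D_+\to D$ is crepant. As $D$ is terminal, this map is small and $D_+$ is terminal. It follows that $E_+$ has codimension $\ge3$ in $X_+$. Terminal singularities are smooth in codimension two and $D_+$ is Cartier, so ${\rm Sing}\,X_+$ has codimension $\ge4$.

Let $W\subseteq X_+$ be the preimage of $\Delta_x$. The complement of $\Delta_x\cap U$ in $W_{\rm reg}$ has codimension $\ge3$, so $H^4(W_{\rm reg})=H^4(\Delta_x\cap U)$. The map $IH^4(W)\to H^4(W_{\rm reg})$ is injective, by the cosupport condition and the bound on ${\rm Sing}\,X_+$. By Step 2, $c_1(A_+)^2$ therefore vanishes in $IH^4(W)$.

Pullback to a resolution of $W$ factors through intersection cohomology, so $c_1(A_+)^2$ vanishes there too. But a projective resolution contains a compact surface mapping generically finitely into $E_+$, and $A_+^2$ is positive on that surface. This is a contradiction.
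\end{proof}

\subsection{Projective families}

\begin{proof}[Proof of Theorem \ref{thm-B}]
After shrinking $B$, all fibers are normal, with singular locus of codimension $\ge2m+1$. Apply (D2) and generic flatness over the smooth locally closed subvarieties of $B$. This shows that the set of $b'$ for which the conclusion fails is constructible.

If $b$ were in its closure, we could pull back to a smooth curve through $b$ whose general point maps into that set. Each hypothesis is preserved by this pullback. So we may assume that $B$ is a smooth curve and that $b'$ is general.

The conditions of Theorem \ref{thm-A} now hold. In cases (i) and (ii), condition (d) is given by Propositions \ref{prop-factorial} and \ref{prop-terminal}. Case (iii) is condition (c), since K\"ahler differentials always lift.

Thus $\DB^p_{X/B}$ is a reflexive sheaf near $X_b$ for $p\le m$. Its restriction to a general fiber is reflexive, and equals $\DB^p_{X_{b'}}$ by (D2). So $X_{b'}$ is $m$-Du Bois. Finally, $\phi$ has coniveau $>m$, so $\DB^p_{X_b}\simeq\DB^p(\psi)$ for $p\le m$. Taking hypercohomology and using \eqref{eq-limit}, we get $\uh^{p,q}(X_b)=\uh^{p,q}(X_{b'})$.
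\end{proof}

\section{Examples and Open Questions}\label{sec-examples}

A normal toric variety has reflexive sheaves as its Du Bois complexes \cite[V.4]{GNPP}. This gives examples of both kinds of obstruction in Theorem \ref{thm-first}.

\begin{eg}
Let $X$ be the affine cone over the Segre embedding of $\P^1\times\P^{n-1}$, and let $t$ be a general linear form. Then $D$ is the cone over a smooth rational normal scroll. It is toric with an isolated singularity, so it is $m$-Du Bois when $n\ge2m+1$.

The Milnor fiber is an $\A^{n-1}$-bundle over $\P^1$, so $b_2=1$. Thus the conditions of Theorem \ref{thm-A} can fail for every $m$. For $n\ge4$, Theorem \ref{thm-C} applies to the degeneration of $\P^1\times\P^{n-1}$ to the projective cone, and the Hodge--Du Bois numbers jump.
\end{eg}

\begin{eg}
Let $X=\A^4$ and $t=x_1x_2-x_3x_4$. Then $D$ is toric with $c=3$, and $1$-forms lift because $\Omega^1_D$ is reflexive. But $H^3(\cF_0)=\Q(-2)$, so $2$-forms do not lift, by Theorem \ref{thm-first}. Hence degree two is needed in Theorem \ref{thm-general}.
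\end{eg}

\begin{eg}
Let $G$ be $\P^2\times\P^2$ or the Grassmannian ${\rm Gr}(3,6)$, in the Segre or Pl\"ucker embedding. Let $V$ be a smooth hyperplane section, and let $D\subseteq X$ be the affine cones over $V\subseteq G$.

By Bott's theorem, $H^q(G,\Omega^1_G(k))=0$ for $q\ge1$ and $k\ge0$, unless $(q,k)=(1,0)$. The restriction and conormal sequences then give $H^q(V,\Omega^1_V(k))=0$ for $q,k\ge1$, and $H^q(V,\cO_V(k))$ vanishes in the same range. So $D$ is pre-$1$-Du Bois by the criterion for cones in \cite{SVV}. Since $V$ is Fano of index $2$ or $5$, $D$ is Gorenstein and terminal. In particular $\Omega^1_{D,h}$ is reflexive \cite{KeS}, and $D$ is $1$-Du Bois.

For $G=\P^2\times\P^2$, the Milnor fiber $G\setminus V$ has $b_2=1$. So Theorem \ref{thm-B}(ii) fails for $m=1$.

For $G={\rm Gr}(3,6)$, we have ${\rm Pic}(V)=\Z$, and Theorem \ref{thm-B}(i) applies to fibers with this singularity. It is smoothable, and it is not strict $1$-Du Bois. Indeed, $X$ is a Lagrangian cone in $\bigwedge^3\C^6$. Contracting the symplectic form with the Euler vector field gives a nonzero torsion section of $\Omega^1_D$.
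\end{eg}

We end with two questions that our method leaves open.

\textit{Question 1.} Can ``terminal'' be replaced by ``Gorenstein'' in Theorem \ref{thm-B}(ii)? For canonical singularities, the proof of Proposition \ref{prop-terminal} breaks down at the point where it uses that $D_+\to D$ is small and $D_+$ is terminal.

\textit{Question 2.} Under (i) or (ii) of Theorem \ref{thm-B}, are the reflexive hulls of $\Omega^p_{X/B}$ flat for $p\le m$, with locally free higher direct images, when $B$ is not reduced? For strict $m$-Du Bois fibers, Ning \cite{Ning} proves such a statement for the K\"ahler differentials. Our argument uses weights on Milnor fibers, and does not apply to infinitesimal deformations.

\end{document}
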